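# Eyring–Kramers Law for the Zig-Zag and Bouncy Particle Samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Zig-Zag process and the bouncy particle sampler with target $e^{-U/\epsilon}$, where $U$ is a generic Morse function on the $d$-dimensional torus and $\epsilon\to0$. Sharp metastability estimates for these irreversible, non-diffusive processes were known only for $d=1$. We prove the Eyring–Kramers law in every dimension, for the mean transition times and for all exponentially small eigenvalues. The refreshment rate may have any order between $1$ and $1/\epsilon$, and for the Zig-Zag process it may also be smaller or vanish. The proof builds on the weak formulation of the capacity that Lee, Ramil and Seo developed for the underdamped Langevin process.

## 1. Introduction

The *Zig-Zag process* (ZZ) and the *bouncy particle sampler* (BPS) are Markov processes $Z_t=(X_t,V_t)$ on $\mathbb T^d\times\mathcal V$. The position moves along straight lines and the velocity jumps at random times. Both have a generator of the form

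$$\mathcal L_\epsilon f=\langle v,\nabla_xf\rangle+\frac1\epsilon\sum_k(\ell_k)_+\,[f(x,R_kv)-f(x,v)]+\gamma\,(\Pi f-f).\tag{1.1}$$

Here $\epsilon>0$ is the temperature, $\gamma\ge0$ is the refreshment rate, and $\Pi$ averages over the uniform law $\nu$ on $\mathcal V$. The potential $U$ enters as follows.

- **ZZ:** $\mathcal V=\{-1,1\}^d$. For $1\le k\le d$, $\ell_k=v_k\partial_kU(x)$ and $R_k$ changes the sign of $v_k$.
- **BPS** ($d\ge2$): $\mathcal V=\mathbb S^{d-1}$. There is one term, with $\ell=\langle v,\nabla U(x)\rangle$ and $R$ the reflection across $\nabla U(x)^\perp$.

We call the jumps $v\mapsto R_kv$ *bounces*. These processes were proposed in [18, 5, 3] as rejection-free methods for sampling $e^{-U/\epsilon}$. When $\epsilon$ is small, they remain near a local minimum of $U$ for an exponentially long time. The *Eyring–Kramers law* gives the mean of this time up to a factor $1+o(1)$, and so measures how the samplers perform on multimodal targets.

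In dimension one, Monmarché [15] obtained such a law for the exit time from a well, and Le Peutrec, Michel and Nectoux [14] obtained it for the small eigenvalues. In general dimension, with refreshment of order $1/\epsilon$, Guillin and Nectoux [9] showed that there are as many low-lying eigenvalues as local minima. To our knowledge, no prefactor has been identified for $d\ge2$. *We determine it for both samplers in every dimension.*

### 1.1. Metastability of Langevin diffusions

For reversible diffusions, Bovier, Eckhoff, Gayrard and Klein [6] expressed the mean transition time as the mass of an equilibrium potential divided by a capacity, and estimated the capacity variationally. This was extended to irreversible elliptic diffusions in [10]. In [12], the variational principles were replaced by a computation with one test function.

For the underdamped Langevin process, the boundary flux that usually defines the capacity is not available. Lee, Ramil and Seo [13] instead define the equilibrium measure weakly, so that

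$$\mathrm{Cap}=\int h^*\,(-\mathcal L_\epsilon f)\,d\mu\tag{1.2}$$

for every test function $f$ with the right boundary values. Here $h^*$ is the equilibrium potential with reversed velocity. The formula requires no derivative of $h$, and it is the starting point of this article. Related laws are known for a third-order Langevin diffusion [19] and for a linear Boltzmann equation [16].

### 1.2. Metastability of piecewise deterministic samplers

Three new difficulties arise for (1.1). The generator has no smoothing effect. The problem linearized at a saddle has no Gaussian solution to use as a test function. Finally, a weakly refreshed BPS may skim along a level set of $U$ while losing very little energy, and could in principle return to the saddle. We proceed as follows.

1. We construct a Lyapunov function that works for all the refreshment rates considered, and use it to control $h$ in the wells.
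2. We apply (1.2) with a test function concentrated on a thin slab through the saddle. This reduces the capacity to the limit of $h$ on that slab.
3. We rule out returns of the BPS by time reversal. A particle leaving the saddle loses energy of order at least $\epsilon N^{2/3}$ in $N$ bounces. The reversed path would therefore require an atypical fluctuation of a Poisson process.

## 2. Model and main results

### 2.1. Assumptions

Let $U\in C^3(\mathbb T^d)$ be a Morse function with distinct critical values and $n+1\ge2$ local minima. Let $m_0$ be the global minimum. For any other minimum $m$, let $\mathcal W$ be the largest component of a sublevel set $\{U<a\}$ in which $m$ is the lowest point. Then $a=U(\sigma)$ for a saddle $\sigma$ of index one. At $\sigma$, the set $\mathcal W$ touches another component $\mathcal W'$ of $\{U<U(\sigma)\}$, which contains a lower minimum. The *depth* of $m$ is $U(\sigma)-U(m)$.

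**Assumption 2.1.** The depths are distinct. We label the objects $m_j,\sigma_j,\mathcal W_j,\mathcal W_j'$ so that the depths satisfy $\Delta_1>\dots>\Delta_n$.

A minimum $m_i$ that is not the lowest in its component of $\{U<U(\sigma_j)\}$ has $U(\sigma_i)<U(\sigma_j)$. The lowest minimum of $\mathcal W_j'$ has index less than $j$. Hence $\mathcal W_j$ contains none of $m_0,\dots,m_{j-1}$, and

$$i>j,\quad m_i\in\mathcal W_j\cup\mathcal W_j'\quad\Longrightarrow\quad U(\sigma_i)<U(\sigma_j).\tag{2.1}$$

**Assumption 2.2.** The rate $\gamma=\gamma_\epsilon$ satisfies $\sup_\epsilon\epsilon\gamma_\epsilon<\infty$, and $g_\epsilon:=\sqrt\epsilon\,\gamma_\epsilon$ has a limit $g\in[0,\infty]$. For BPS we also require $\inf_\epsilon\gamma_\epsilon>0$.

Fix $\delta_0>0$ smaller than every gap between critical values. Let $\mathcal U_i$ be the component of $m_i$ in $\{U<U(m_i)+\delta_0\}$, and fix a closed ball $\mathcal M_i\subset\mathcal U_i$ centered at $m_i$. Put $\mathcal S_j=\bigcup_{i<j}\mathcal M_i$.

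### 2.2. Notation

- The invariant measure is $\mu=e^{-U(x)/\epsilon}dx\,\nu(dv)$, left unnormalized.
- A set $A$ of positions is identified with $A\times\mathcal V$. Its hitting time is $\tau_A$.
- We write $z=(x,v)$ and $f^*(x,v)=f(x,-v)$. The supremum norm is $\|\cdot\|$, and $\mathbb H^x=\nabla^2U(x)$.
- Constants $c,C>0$ do not depend on $\epsilon$ and may change from line to line.
- A quantity is *tame* if it is at most $\epsilon^{-C}e^{Cg_\epsilon}$ for small $\epsilon$. Tame quantities are $e^{o(1/\epsilon)}$.
- We apply $\mathcal L_\epsilon$ to functions that are Lipschitz in $x$, uniformly in $v$. The transport term is then the derivative along the flight, and Dynkin's formula holds.

### 2.3. Main result: Eyring–Kramers law

Fix $1\le j\le n$ and write $\sigma=\sigma_j$. Let $-\lambda$ be the negative eigenvalue of $\mathbb H^\sigma$, with unit eigenvector $e$ pointing into $\mathcal W_j'$. Write $\hat y=\langle y,e\rangle$.

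For $g<\infty$, the *quadratic model* is the same sampler $(Y_t,V_t)$ on $\mathbb R^d$, with temperature $1$, potential $\Phi(y)=\frac12\langle y,\mathbb H^\sigma y\rangle$ and refreshment rate $g$. Set

$$\mathsf q(y,v)=\mathbb P_{(y,v)}(\hat Y_t\to+\infty),\qquad \kappa(g)=\frac1{Z_\perp}\int_{e^\perp\times\mathcal V}\hat v\,\mathsf q(y,v)\,e^{-\Phi(y)}dy\,\nu(dv),\tag{2.2}$$

where $Z_\perp=\int_{e^\perp}e^{-\Phi}=(2\pi)^{(d-1)/2}\sqrt{\lambda/|\det\mathbb H^\sigma|}$. This is a reactive flux in the sense of Chandler [7]. Let $\varsigma=\int v_1^2\,d\nu$, which equals $1$ for ZZ and $1/d$ for BPS. Define

$$\kappa_\epsilon=\begin{cases}\kappa(g),&g<\infty,\\[1mm] \dfrac{\varsigma}{g_\epsilon}\sqrt{\dfrac\lambda{2\pi}},&g=\infty,\end{cases}\qquad\quad T_j=\frac1{\kappa_\epsilon}\sqrt{\frac{2\pi\epsilon}{\lambda}}\sqrt{\frac{|\det\mathbb H^{\sigma_j}|}{\det\mathbb H^{m_j}}}\;e^{\Delta_j/\epsilon}.$$

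**Theorem 2.3 (Eyring–Kramers law).** For both samplers, $\kappa_\epsilon>0$ and

$$\mathbb E_z[\tau_{\mathcal S_j}]=[1+o(1)]\,T_j\qquad\text{uniformly in }z\in\mathcal M_j.$$

From these starting points, $\tau_{\mathcal S_j}/T_j$ converges in law to a standard exponential variable. Moreover, $\sup_z\mathbb E_z[\tau_{\mathcal S_j}]=[1+o(1)]T_j$.

**Theorem 2.4 (Small eigenvalues).** Let $0<\delta<\Delta_n$, and regard $\mathcal L_\epsilon$ as the generator of the semigroup on $L^2(\mu)$. For small $\epsilon$, the spectrum of $-\mathcal L_\epsilon$ in $\{|w|\le e^{-\delta/\epsilon}\}$ consists of $n+1$ real, algebraically simple eigenvalues. They are $0$ and $[1+o(1)]/T_j$ for $1\le j\le n$.

The prefactor is explicit when $g=\infty$, and also in the following cases.

**Proposition 2.5.**

(a) For BPS, $\kappa(0)=\frac12\int|\hat v|\,d\nu=\dfrac{\Gamma(d/2)}{2\sqrt\pi\,\Gamma((d+1)/2)}$.

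(b) For ZZ, if $e$ is a coordinate direction, then $\kappa(g)=(2+g\sqrt{2\pi/\lambda})^{-1}$.

(c) For ZZ, if $\mathbb H^\sigma_{kk}<-\sum_{l\ne k}|\mathbb H^\sigma_{kl}|$ for some $k$, then $\kappa(0)=\frac12\sqrt{|\mathbb H^\sigma_{kk}|/\lambda}$.

Part (a) covers BPS with any fixed refreshment rate, and shows that the prefactor does not depend on this rate. For $d=1$ and $g=0$, part (b) gives the prefactor $\sqrt{8\pi\epsilon/U''(m_j)}$ of [15]. We do not claim a closed form for (2.2) in the remaining cases.

### 2.4. Sketch of proof

We drop the index $j$ from $m,\sigma,\mathcal W,\mathcal W',\mathcal M,\mathcal S$ and $T$. Let $\mathbf e$ be an independent exponential time of rate $\rho=e^{-1/\epsilon^2}$. Its only purpose is to make expectations finite from the outset. Put

$$\tau=\tau_{\mathcal S}\wedge\mathbf e,\qquad G\psi(z)=\mathbb E_z\int_0^\tau\psi(Z_t)\,dt.$$

Let an alarm ring at rate $\mathsf a(Z_t)$, where $\mathsf a=\epsilon^{-1}\mathbf 1_{\mathcal M}$. The *equilibrium potential* $h(z)$ is the probability that it rings before $\tau$. Such soft boundary conditions appear in [2]. The *equilibrium measure* and the *capacity* are

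$$\eta=\mathsf a\,(1-h^*)\,\mu,\qquad \mathrm{Cap}=\eta(\mathcal M).$$

**Proposition 2.6 (Capacity).** For bounded measurable $\psi$, we have $\int G\psi\,d\eta=\int h^*\psi\,d\mu$. If $f$ is bounded and Lipschitz in $x$, with $f=1$ on $\mathcal M$ and $f=0$ on $\mathcal S$, then

$$\mathrm{Cap}=\int h^*\,(\rho f-\mathcal L_\epsilon f)\,d\mu.\tag{2.3}$$

**Proposition 2.7.** There is a tame $\Theta\ge1$ with the following properties.

(a) $\sup_z\mathbb E_z[\tau_{\mathcal S_{n+1}}]\le\Theta$.

(b) Let $\varphi,\psi$ be bounded. Suppose that $\varphi(z)=\mathbb E_z[\varphi(Z_S)+\int_0^S\psi(Z_t)dt]$ for every $z\in\mathcal U_i$ and every integrable stopping time $S\le\tau_{\mathcal U_i^c}$. Then $\operatorname{osc}_{\mathcal M_i}\varphi\le\Theta\|\psi\|+o(1)\|\varphi\|$.

**Proposition 2.8.** We have $\int|h-\mathbf 1_{\mathcal M}|\,d\mu=o(\mu(\mathcal M))$. The same holds with $h$ replaced by $\mathbb P_z(\tau_{\mathcal M}<\tau_{\mathcal S})$.

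**Proposition 2.9.** We have $\kappa_\epsilon>0$ and $\mathrm{Cap}=[1+o(1)]\,\kappa_\epsilon Z_\perp\,\epsilon^{(d-1)/2}e^{-U(\sigma)/\epsilon}$.

We argue by downward induction on $j$. Thus, when treating the index $j$, we may use Theorem 2.3 and Proposition 2.9 for all $i>j$. With $T_{n+1}:=\Theta$, this gives

$$\sup_z\mathbb E_z[\tau_{\mathcal M\cup\mathcal S}]\le2T_{j+1}\le e^{(\Delta_j-c)/\epsilon}.\tag{2.4}$$

*Proof of Theorem 2.3.* Laplace's method and Proposition 2.9 give $\mu(\mathcal M)/\mathrm{Cap}=[1+o(1)]T$. Let $\|\psi\|\le1$. By Propositions 2.6 and 2.8, the average of $G\psi$ under the probability measure $\eta/\mathrm{Cap}$ is $T[\mu(\psi\mid\mathcal M)+o(1)]$.

Proposition 2.7(b) applies to $G\psi$ with source $\psi-\rho G\psi$, whose norm is at most $2$. Hence $\operatorname{osc}_{\mathcal M}G\psi\le o(T)+o(1)\|G1\|$. By (2.4), we also have $\|G1\|\le o(T)+\sup_{\mathcal M}G1$. Taking $\psi=1$ yields $\|G1\|\le[1+o(1)]T$. Therefore

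$$G\psi=T\,[\mu(\psi\mid\mathcal M)+o(1)]\quad\text{on }\mathcal M,\text{ uniformly in }\|\psi\|\le1.\tag{2.5}$$

Iterating (2.5) in Kac's formula $\mathbb E_z\tau^k=k!\,G^k1(z)$ gives $\mathbb E_z(\tau/T)^k\to k!$ on $\mathcal M$. Finally, $\mathbb P_z(\tau\neq\tau_{\mathcal S})=\rho G1(z)\to0$ and $\mathbb E_z\tau_{\mathcal S}=\sum_{k\ge0}\rho^kG^{k+1}1(z)$. So the conclusions pass from $\tau$ to $\tau_{\mathcal S}$. ∎

**Outline of the article.**

- Section 3 collects pathwise estimates.
- Sections 4 and 5 prove Propositions 2.6–2.8.
- Sections 6 and 7 prove Propositions 2.9 and 2.5.
- Section 8 proves Theorem 2.4.

## 3. Preliminary analysis

### 3.1. Time reversal and rescaling

For both samplers, $\sum_k\ell_k=\langle v,\nabla U\rangle$. The involution $R_k$ preserves $\nu$, changes the sign of $\ell_k$, and fixes the other $\ell_l$. The next lemma is well known; see for instance [1].

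**Lemma 3.1.** Under $\mathbb P_\mu$, the paths $(X_u,V_u)_{u\le t}$ and $(X_{t-u},-V_{(t-u)-})_{u\le t}$ have the same law, with bounces corresponding to bounces.

*Proof.* Fix the times and types of the jumps. Flights and bounces preserve $dx\,\nu(dv)$, and a refreshment exchanges two velocities of law $\nu$. Each jump has the same rate as its reversal, since $\ell_k(x,-R_kv)=\ell_k(x,v)$. The ratio of the forward and reversed survival factors is $\exp(-\epsilon^{-1}\int_0^t\sum_k\ell_k)=e^{-[U(X_t)-U(X_0)]/\epsilon}$, which the density of $\mu$ compensates. ∎

Let $o$ be a critical point. The process $Y_t=(X_{\sqrt\epsilon t}-o)/\sqrt\epsilon$, with velocity $V_{\sqrt\epsilon t}$, is the sampler with temperature $1$, refreshment rate $g_\epsilon$ and potential

$$\Phi_\epsilon(y)=[U(o+\sqrt\epsilon y)-U(o)]/\epsilon.$$

These potentials have uniformly bounded Hessians and converge in $C^2_{\rm loc}$ to $\frac12\langle y,\mathbb H^oy\rangle$. We write $\mathsf L$ for a generator at temperature $1$.

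**Lemma 3.2.** Consider samplers at temperature $1$ whose potentials converge in $C^1_{\rm loc}$, and whose refreshment rates and starting points have finite limits. They can be coupled with the limiting sampler so that, almost surely on each bounded time interval, the times and types of the jumps eventually agree and the paths converge uniformly.

*Proof.* The speed is bounded, so the rates are bounded on bounded time intervals. Generate all jumps by thinning the same Poisson processes, and use the same refreshed velocities. Almost surely, no mark lies on an acceptance threshold of the limit. An accepted bounce occurs where the gradient is nonzero, and there $R_k$ is continuous. Induction over the finitely many Poisson points concludes the proof. ∎

### 3.2. A Lyapunov function

Lyapunov functions built from $U$ and the $\ell_k$ were used at fixed temperature in [4, 8]. We need one with explicit dependence on the refreshment rate.

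**Lemma 3.3.** Consider a sampler at temperature $1$ with a potential $\Phi$ satisfying $\|\nabla^2\Phi\|\le B$. Let its refreshment rate be $g$, with $g>0$ for BPS. Put $\bar g=g\vee1$. Put $\vartheta=1$ for ZZ and $\vartheta=g\wedge1$ for BPS. There are $\alpha,R_0,C>0$, depending only on $B$ and $d$, and a function $W$ with $\vartheta|W-\Phi|\le C$, such that

$$\exp\{\alpha\vartheta\,[W(Y_t,V_t)+t/\bar g]\}$$

is a supermartingale until $Y$ enters $\{\vartheta|\nabla\Phi|^2\le R_0\}$.

*Proof.* Along a flight, $|\dot\ell_k|\le B':=dB$. Let $c_0=1/(2+4B')$, $C_0=d(2+B')$ and $a_0=8(C_0+1)$. Define

$$\phi(r)=\frac r{|r|+\bar g},\qquad D(r)=\frac{r^2}{|r|+\bar g},\qquad\omega(r)=\frac{c_0r^2}{\bar g^2+g|r|}\wedge\frac{a_0}\vartheta,$$

and $W=\Phi+\sum_k[\phi(\ell_k)-\omega(\ell_k)]$. Direct computation gives

$$r-(2r_++\bar g)\phi(r)=-D(r),\qquad(\bar g-g)|\phi|\le1/\bar g,\qquad|\phi'|\le1/\bar g,$$

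$$g\omega\le c_0D,\qquad|\omega'|\le2c_0(D+1/\bar g),\qquad\phi^2\le\omega/c_0.$$

Since $\phi$ is odd, $\Pi\phi(\ell_k)=0$. Since $\omega$ is even, bounces do not change $\omega(\ell_k)$. Thus

$$\mathsf LW\le-\tfrac12\mathcal D+C_0/\bar g,\qquad\text{where }\ \mathcal D=\sum_k[D(\ell_k)+g\,\Pi\omega(\ell_k)].$$

The jumps of $W$ are bounded by $C/\vartheta$. Their squares, integrated against the jump rates, sum to at most $C\mathcal D/\vartheta$. For bounces this follows from $|r|\phi^2\le D$. For refreshments it follows from $(\phi-\omega)^2\le C\omega/\vartheta$ and $g\omega\le D$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we obtain for small $\alpha$

$$\mathsf Le^{\alpha\vartheta W}\le\alpha\vartheta\,e^{\alpha\vartheta W}\,[-\mathcal D/4+C_0/\bar g].$$

It remains to check that $\bar g\mathcal D\ge4(C_0+1)$ when $\vartheta|\nabla\Phi|^2$ is large. For ZZ, use $\bar gD(r)\ge r^2/(1+|r|)$ and $|\ell_k|=|\partial_k\Phi|$. For BPS, we have $|\ell|\ge c|\nabla\Phi|$ with $\nu$-probability at least $1/2$, and

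$$\bar g\,g\,\omega(r)\ge\frac{c_0\vartheta r^2}{1+\sqrt\vartheta|r|}\wedge a_0.\qquad∎$$

We now return to the original variables. Let $\tilde\epsilon=\epsilon/\vartheta$, with $\vartheta$ computed from $g_\epsilon$. By Assumption 2.2, $\epsilon\le\tilde\epsilon\le C\sqrt\epsilon$, and tame quantities are $e^{o(1/\tilde\epsilon)}$.

Let $\mathcal N_o$ be the closed ball of radius $C_1\sqrt{\tilde\epsilon}$ around a critical point $o$, and let $\mathcal N=\bigcup_o\mathcal N_o$. We choose $C_1$ so that $\mathcal N\supset\{|\nabla U|^2\le R_0\tilde\epsilon\}$. Note that $|U-U(o)|\le C\tilde\epsilon$ on $\mathcal N_o$. Assumption 2.2 also gives $\vartheta/(\bar g\sqrt\epsilon)\ge c$. Hence, for stopping times $S\le\tau_{\mathcal N}$,

$$\mathbb E_z\exp\Big\{\alpha\frac{U(X_S)-U(x)}{\tilde\epsilon}+cS\Big\}\le C.\tag{3.1}$$

Jensen's inequality then yields $\mathbb E_z\tau_{\mathcal N}\le C/\epsilon$.

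**Lemma 3.4.** Let $\delta>0$ and let $S$ be a random time with tame mean. Then $\mathbb P_z(\sup_{t\le S}U(X_t)\ge U(x)+\delta)\le e^{-c/\tilde\epsilon}$ for small $\epsilon$.

*Proof.* For some $\delta'>0$ independent of $x$, the interval $[U(x),U(x)+\delta]$ contains an interval $[a-\delta',a+\delta']$ at distance at least $\delta'$ from the critical values. From level $a$, leaving this interval takes time at least $c$, because the speed is bounded. By (3.1), the exit is at the top with probability at most $Ce^{-\alpha\delta'/\tilde\epsilon}$. So the rise occurs before time $t$ with probability at most $C(1+t)e^{-\alpha\delta'/\tilde\epsilon}$. Take $t=e^{\alpha\delta'/(2\tilde\epsilon)}$ and apply Markov's inequality to $S$. ∎

### 3.3. Behavior near critical points

We use the following theorem of Bierkens, Roberts and Zitt [4, Theorem 1].

> If a $C^3$ potential on $\mathbb R^d$ has a nondegenerate local minimum and is bounded below by $a\log|y|-a'$ with $a>d$, then ZZ without refreshment converges to its invariant law in total variation from every starting point.

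**Lemma 3.5.** Let $\Phi(y)=\frac12\langle y,\mathbb Hy\rangle$, where $\mathbb H$ is symmetric, invertible and has a negative eigenvalue. For ZZ with $g\ge0$ and for BPS with $g>0$, we have $\Phi(Y_t)\to-\infty$ almost surely from every starting point.

*Proof.* We first show that each set $\{\Phi<-K\}$ is reached with positive probability. For BPS, it suffices to refresh to a velocity with $\langle v,\mathbb Hv\rangle<0$ and fly straight.

For ZZ we may assume $g=0$. From any $(y,v)$, with positive probability, the process quickly flips all coordinates with $\ell_k>0$ and then flies straight for time $|\mathbb Hy|_1/(d\|\mathbb H\|)$. This lowers $\Phi$ by at least $c|y|^2-1$. So if $\{\Phi<-K\}$ cannot be reached from some point, the process started there never leaves

$$A=\{\Phi\ge c|y|^2-K-1\}.$$

The complement of $A$ is open and nonempty. Take a smooth $\chi$ with $\chi(u)=0$ for $u\le1$ and $\chi(u)\ge u-2$ everywhere. The potential $\Phi+\chi(c|y|^2-K-1-\Phi)$ equals $\Phi$ near $A$ and grows at least quadratically. Modify it in a ball outside $A$ to create a nondegenerate minimum. The ZZ for the new potential still never leaves $A$, contradicting the quoted theorem.

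The probability of reaching $\{\Phi<-K\}$ is lower semicontinuous by Lemma 3.2. It is therefore bounded below on the compact set $N=\{\vartheta|\nabla\Phi|^2\le R_0\}$. By Lemma 3.3, $\Phi(Y_t)\to-\infty$ on $\{\tau_N=\infty\}$. From $\{\Phi\le-K\}$ this event has probability at least $1/2$ when $K$ is large. Thus $\mathbb P_{(y,v)}(\Phi(Y_t)\to-\infty)$ has a positive lower bound. By Lévy's zero–one law it equals $1$. ∎

**Lemma 3.6.** Let $o$ be a critical point and $K>0$. There is $p>0$, with $1/p$ tame, such that the following hold.

(a) If $o$ is not a minimum, then from $\mathcal N_o$ the process reaches $\{U\le U(o)-K\tilde\epsilon\}$ before time $1$ with probability at least $p$.

(b) If $o$ is a minimum, there are stopping times $\zeta_z\le1$, for $z\in\mathcal N_o$, such that any two of the laws $\mathbb P_z(Z_{\zeta_z}\in\cdot)$ are at total variation distance at most $1-p$.

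*Proof for ZZ.* Here $\tilde\epsilon=\epsilon$, so $\mathcal N_o$ rescales to a fixed compact set. Forbidding refreshments for a bounded rescaled time costs a factor $e^{-Cg_\epsilon}$, so we may assume $\gamma=0$. Part (a) then follows from Lemmas 3.5 and 3.2 by compactness.

For (b), fix a rescaled starting point. By the quoted theorem, at some time $t$ the law of the limiting process is within $1/8$ of its Gaussian invariant law $\pi$. For nearby starting points and small $\epsilon$, the coupled path is with high probability a small translate of the limiting one. Small translates of $\pi$ are close to $\pi$. Hence its law at time $t$ is within $1/4$ of $\pi$. A finite cover proves (b).

*Proof for BPS.* We have $c\sqrt\epsilon\le\gamma\sqrt{\tilde\epsilon}\le1+g_\epsilon$. For (a), require one refreshment before time $\sqrt{\tilde\epsilon}$ and no other before $(A+1)\sqrt{\tilde\epsilon}$. By the symmetry of $\nu$, the new velocity satisfies $\langle v,\mathbb H^ov\rangle\le-c$ and $\ell\le0$ with probability at least $c$. The particle then descends without bouncing and loses energy at least $cA^2\tilde\epsilon$.For (b), let $\zeta_z$ be the minimum of $1$ and the second refreshment time. Require the first refreshment to occur before $\sqrt{\tilde\epsilon}$. Since $U$ is convex near $o$, a straight flight from there to a point of $B(o,\sqrt\epsilon)$ climbs by at most $C\epsilon$. The second refreshment position therefore has density at least $c\gamma e^{-C\gamma\sqrt{\tilde\epsilon}}$ on this ball, and the new velocity is independent with law $\nu$. ∎

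## 4. Proof of Propositions 2.6 and 2.7

*Proof of Proposition 2.6.* Decomposing at the last ring before $\tau$ gives

$$h=G[\mathsf a(1-h)].\tag{4.1}$$

By Lemma 3.1, the adjoint of $G$ in $L^2(\mu)$ is $\phi\mapsto(G\phi^*)^*$. It sends $\mathsf a(1-h^*)$ to $h^*$, which proves the first identity. If $f=0$ on $\mathcal S$, Dynkin's formula gives $f=G(\rho f-\mathcal L_\epsilon f)$, and (2.3) follows. ∎

*Proof of Proposition 2.7.* Let $\tau_0$ be the hitting time of $\bigcup_i\mathcal N_{m_i}$. Start from $\{U\le U(o)-K\tilde\epsilon\}$ with $K$ large. By (3.1), with probability at least $1/2$ the process enters some $\mathcal N_{o'}$ with $U(o')<U(o)$ before time $C/\epsilon$. Alternate this with Lemma 3.6(a), at most once for each critical value. We obtain $\inf_z\mathbb P_z(\tau_0\le C/\epsilon)\ge(p/2)^C$. Hence $\sup_z\mathbb E_z\tau_0$ is tame, which proves (a).

For (b), write $\mathcal N_i=\mathcal N_{m_i}$. Let $\tilde\varphi$ equal $\varphi$ on $\mathcal N_i$ and $\inf_{\mathcal N_i}\varphi$ elsewhere. Start from $z\in\mathcal N_i$, and let $S$ be the first time after $\zeta_z$ at which the process is in $\bigcup_l\mathcal N_{m_l}$. By Lemma 3.4, the process leaves $\mathcal U_i$ before $S$ with probability at most $e^{-c/\tilde\epsilon}$. Thus, for some tame $\Theta'$,

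$$|\varphi(z)-\mathbb E_z\tilde\varphi(Z_S)|\le E:=\Theta'\|\psi\|+2e^{-c/\tilde\epsilon}\|\varphi\|.$$

Lemma 3.6(b) now gives $\operatorname{osc}_{\mathcal N_i}\varphi\le(1-p)\operatorname{osc}_{\mathcal N_i}\varphi+2E$. For $z\in\mathcal M_i$, the displayed bound holds with $S=\tau_0$. Therefore $\operatorname{osc}_{\mathcal M_i}\varphi\le2E/p+2E$. Since $1/p$ is tame, this proves (b). ∎

## 5. Proof of Proposition 2.8

The next estimate plays the role of the a priori bound on the equilibrium potential in [13].

**Proposition 5.1.** Uniformly for $x\in\mathcal W\cup\mathcal W'$ and $v\in\mathcal V$,

$$|h(x,v)-\mathbf 1_{\mathcal W}(x)|\le Ce^{-\alpha[U(\sigma)-U(x)]/\tilde\epsilon}+o(1).$$

*Proof.* Let $\tau^\uparrow$ be the hitting time of $\{U\ge U(\sigma)\}$, and apply (3.1) at $\tau^\uparrow\wedge\tau_{\mathcal N}$. Except on an event whose probability is bounded by the first term, the process enters some $\mathcal N_o$ with $U(o)<U(\sigma)$ before $\tau^\uparrow$. By Lemma 3.4 and Proposition 2.7(a), it then reaches some $\mathcal M_i$ before $\tau^\uparrow$ with probability $1-o(1)$.

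Suppose that $i>j$, and let $\varphi(z)=\mathbb P_z(\tau^\uparrow<\tau_{\mathcal S_i})$. A path from $\mathcal M_i$ spends the last $\epsilon$ units of time before $\tau^\uparrow$ in the set $A=\{U\ge U(\sigma)-C\epsilon\}$. Hence $\varphi\le\epsilon^{-1}G_i\mathbf 1_A+o(1)$ on $\mathcal M_i$, where the subscript refers to the index $i$. By Proposition 2.6, the induction hypothesis and (2.1),

$$\frac1{\mathrm{Cap}_i}\int\varphi\,d\eta_i\le\frac{\mu(A)}{\epsilon\,\mathrm{Cap}_i}+o(1)=o(1).$$

Proposition 2.7(b) shows that $\varphi\to0$ uniformly on $\mathcal M_i$.

Each use of this fact lowers the index. So, up to the claimed error, the process reaches $\mathcal M\cup\mathcal S$ without leaving its component of $\{U<U(\sigma)\}$. By (2.4), the clock $\mathbf e$ is negligible. From $\mathcal W'$ the process arrives in $\mathcal S$, where $h=0$. From $\mathcal W$ it arrives in $\mathcal M$. By Lemma 3.4 it then reaches $\mathcal N_m$ before $\tau$ with probability $1-o(1)$. It stays in $\mathcal M$ for a further time $c$, during which the alarm rings with probability $1-o(1)$. ∎

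*Proof of Proposition 2.8.* We have $h\le\bar h:=\mathbb P_z(\tau_{\mathcal M}<\tau_{\mathcal S})$ off $\mathcal M$, and $h\to1$ uniformly on $\mathcal M$. Also $\mu(\mathcal W\setminus\mathcal M)=o(\mu(\mathcal M))$. It remains to integrate $\bar h$ over $\mathcal W^c$. With $t=T_{j+1}/\epsilon^2$, we have there

$$\bar h(z)\le\mathbb P_z(\tau_{\mathcal M\cup\mathcal S}>t)+\mathbb P_z(\tau_{\partial\mathcal W}\le t).$$

The first term is at most $e^{-c/\epsilon^2}$, by (2.4) and the Markov property. After hitting $\partial\mathcal W$, the path spends time $\epsilon$ in the set $A$ above. By stationarity, the integral of the second term is at most $C(t+1)\epsilon^{-1}e^{-U(\sigma)/\epsilon}$. This is $o(\mu(\mathcal M))$ by (2.4). ∎

## 6. Proof of Proposition 2.9

### 6.1. Reduction to the saddle point

Take $\sigma=0$. For small $r,\delta>0$ there is a smooth function $\xi$ on $\mathbb T^d$ such that:

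- $\xi(x)=\hat x$ on $B(0,r)$;
- $\xi<0$ on $\mathcal W$, and $\xi>0$ on $\mathcal W'\cup\mathcal S$;
- $|\xi|\ge\delta$ on $\{U\le U(\sigma)+\delta\}\setminus B(0,r)$.

Indeed, outside $B(0,r)$ the set $\{U\le U(\sigma)\}\cup\mathcal S$ splits into two disjoint compact sets, one of which is $\overline{\mathcal W}\setminus B(0,r)$. Take a smooth function equal to $-1$ on this set and $1$ on the other, and interpolate it with $\hat x$ in $B(0,2r)$. Compactness provides $\delta$.

From now on we use the rescaled variables at $\sigma$. We write $h_\epsilon(y,v)=h(\sqrt\epsilon y,v)$ and

$$\mathsf m=e^{-\Phi_\epsilon}dy\,\nu(dv),\qquad\mathsf C_\epsilon=\epsilon^{-(d-1)/2}e^{U(\sigma)/\epsilon}\,\mathrm{Cap}.$$

We call $\{|y|<r/\sqrt\epsilon\}$ the *chart*. On it, $\Phi_\epsilon(y)\ge c|y|^2-C\hat y^2$, which justifies dominated convergence on slabs $\{|\hat y|\le K\}$.

Our test functions will equal $\mathbf 1_{\{\xi<0\}}$ outside a set $\{|\xi|\le C\sqrt\epsilon\}$, with $f$ and $\mathsf Lf$ polynomially bounded in $1/\epsilon$. For these, (2.3) becomes

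$$\mathsf C_\epsilon=\int_{\rm chart}h_\epsilon^*\,(-\mathsf Lf)\,d\mathsf m+O(e^{-c/\epsilon}).\tag{6.1}$$

### 6.2. The case $g=\infty$

Write $\mathsf L=\mathsf L_0+g_\epsilon(\Pi-1)$. Let $\chi$ be smooth and even, equal to $1$ on $[0,K]$, decreasing on $[K,K+1]$, and zero beyond. Let $F$ decrease from $1$ to $0$ with $F'(u)=-c_K\chi(u)e^{-\lambda u^2/2}$. The normalizing constant satisfies $c_K\to\sqrt{\lambda/2\pi}$ as $K\to\infty$.

Put $f_0=F(\xi/\sqrt\epsilon)$. As in the perturbed test function method [17], set

$$f=f_0+g_\epsilon^{-1}\mathsf L_0f_0+g_\epsilon^{-2}\mathsf L_0^2f_0.$$

This is admissible because $(\ell_k)_+(R_kv-v)$ is a Lipschitz function of $\nabla\Phi_\epsilon$. Since $\Pi\mathsf L_0f_0=0$,

$$\mathsf Lf=g_\epsilon^{-1}\Pi\mathsf L_0^2f_0+g_\epsilon^{-2}\mathsf L_0^3f_0.$$

In the chart, $|\mathsf L_0^3f_0|\le C_K(1+|y|^2)\mathbf 1_{\{|\hat y|\le K+1\}}$ almost everywhere. Changing $v$ to $R_kv$ gives

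$$\sum_k\Pi[(\ell_k)_+(R_kv-v)]=-\sum_k\Pi[\ell_kv]=-\varsigma\nabla\Phi_\epsilon.$$

Hence $\Pi\mathsf L_0^2f_0=\varsigma(\Delta f_0-\langle\nabla\Phi_\epsilon,\nabla f_0\rangle)$, which tends to $\varsigma(F''+\lambda\hat yF')$. Writing $y=\hat ye+y^\perp$, we obtain from (6.1)

$$g_\epsilon\mathsf C_\epsilon=\varsigma c_K\int h_\epsilon^*\,\chi'(\hat y)\,e^{-\Phi(y^\perp)}dy\,\nu(dv)+o(1).$$

Here $\tilde\epsilon=\epsilon$. For bounded $y^\perp$, Proposition 5.1 shows that $h_\epsilon^*$ is within $Ce^{-cK^2}+o(1)$ of $1$ where $\chi'>0$, and of $0$ where $\chi'<0$. Letting $\epsilon\to0$ and then $K\to\infty$ gives $g_\epsilon\mathsf C_\epsilon\to\varsigma Z_\perp\sqrt{\lambda/2\pi}$, as required.

### 6.3. The case $g<\infty$

**Lemma 6.1.** For ZZ, and for BPS with $g>0$, we have $1-h_\epsilon(z_\epsilon)\to\mathsf q(z)$ whenever $z_\epsilon\to z$. In particular, $\mathsf q$ is continuous.

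*Proof.* By Lemma 3.5, $\Phi(Y_t)\to-\infty$, so $\hat Y_t$ tends to $+\infty$ or $-\infty$. Given $K$, choose $t$ such that, with probability at least $1-1/K$, we have $\Phi(Y_t)<-K$ and $\hat Y_t$ has its final sign. Apply Lemma 3.2 and the Markov property at time $t$. Since $\tilde\epsilon\le C\epsilon$, Proposition 5.1 bounds the limiting error by $C/K+Ce^{-cK}$. ∎

The remaining case is treated in Section 7.

**Proposition 6.2.** For BPS with $g=0$, we have $h_\epsilon\to0$ locally in measure on $\{\hat y>0,\hat v>0\}$, and $h_\epsilon\to1$ locally in measure on $\{\hat y<0,\hat v<0\}$.

Let $0<w<1$. Take $f=F(\xi/\sqrt\epsilon)$, where $F$ decreases linearly from $1$ to $0$ on $[0,w]$ and is constant on either side. Since $\int\hat v\,d\nu=0$, formula (6.1) and the change $v\mapsto-v$ give

$$\mathsf C_\epsilon=\frac1w\int_{0\le\hat y\le w}\hat v\,(1-h_\epsilon)\,e^{-\Phi}dy\,\nu(dv)+o(1).$$

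Bounding the probability of a jump during a short flight, we have in the chart

$$|h_\epsilon(y+tv,v)-h_\epsilon(y,v)|\le C(1+|y|)\,|t|,\qquad|t|\le1.\tag{6.2}$$

Velocities with $|\hat v|\le\sqrt w$ contribute $O(\sqrt w)$ to the integral. For the others, write $y=y'+tv$ with $y'\in e^\perp$ and $|t|\le\sqrt w$. Then

$$\mathsf C_\epsilon=\int_{e^\perp\times\mathcal V}\hat v\,(1-h_\epsilon)\,e^{-\Phi}dy'\,\nu(dv)+O(\sqrt w)+o(1).$$

In the cases of Lemma 6.1, this proves $\mathsf C_\epsilon\to Z_\perp\kappa(g)$.

Now consider BPS with $g=0$. A bounce adds a positive multiple of $-\mathbb H^\sigma y$ to the velocity, so it changes $\hat v$ by a positive multiple of $\hat y$. Therefore $\mathsf q=\mathbf 1_{\{\hat v>0\}}$ on $e^\perp\times\mathcal V$. This proves Proposition 2.5(a). Proposition 6.2 and (6.2) show that $1-h_\epsilon\to\mathsf q$ locally in measure on $e^\perp\times\mathcal V$. Thus $\mathsf C_\epsilon\to Z_\perp\kappa(0)>0$.

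It remains to prove $\kappa(g)>0$ in the cases of Lemma 6.1. In the original variables, let $P_t$ be the transition semigroup. By (4.1), $h-P_th\le\int_0^tP_u[\mathsf a(1-h)]\,du$. Consequently,

$$\mathbb E_\mu[(h(Z_t)-h(Z_0))^2]=2\int h\,(h-P_th)\,d\mu\le2t\,\mathrm{Cap}.$$

Suppose that $\kappa(g)=0$. Rescale this inequality and use Lemmas 3.2 and 6.1 with Fatou's lemma. For each $t$ and almost every starting point, we get $\mathsf q(Y_t,V_t)=\mathsf q(Y_0,V_0)$ almost surely.

Since $\mathsf q$ is continuous, paths without jumps give $\mathsf q(y+tv,v)=\mathsf q(y,v)$. Paths with one jump then give $\mathsf q(y,v')=\mathsf q(y,v)$ whenever the jump $v\mapsto v'$ is possible at $y$. If $g>0$, it follows that $\mathsf q$ does not depend on $v$. The same holds for ZZ with $g=0$, because at almost every $y$ one of the two flips $v\leftrightarrow R_kv$ has positive rate. As $\mathcal V$ spans $\mathbb R^d$, the function $\mathsf q$ is constant. But Proposition 5.1 shows that $\mathsf q(te,v)$ tends to $1$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. This contradiction completes the proof of Proposition 2.9. ∎

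### 6.4. Explicit values for the Zig-Zag process

*Proof of Proposition 2.5(b), (c).* In case (b), direct substitution shows that the bounded function

$$\int_{-\infty}^{\hat y}(\lambda|u|+g)e^{-\lambda u^2/2}du+\hat v\,e^{-\lambda\hat y^2/2}$$

is harmonic for the quadratic model. Its limits as $\hat y\to\mp\infty$ are $0$ and $2+g\sqrt{2\pi/\lambda}$. By Lemma 3.5 it equals $(2+g\sqrt{2\pi/\lambda})\,\mathsf q$, and (2.2) gives the result.

For (c), note that the ZZ computation in Section 6.3 allows $\hat y$ to be replaced by $\langle y,\mathbf n\rangle$, provided that $\mathbb H^\sigma$ is positive definite on $\mathbf n^\perp$ and $\langle\mathbf n,e\rangle>0$. Take for $\mathbf n$ the $k$-th column of $\mathbb H^\sigma$, with the appropriate sign. This is allowed because $\mathbb H^\sigma_{kk}<0$.

From $\mathbf n^\perp$, the slope $\ell_k$ starts at zero and strictly decreases, so coordinate $k$ never flips. Thus $\mathsf q=\mathbf 1_{\{\langle v,\mathbf n\rangle>0\}}$ there. Since $\int|\langle v,\mathbf n\rangle|\,d\nu=|\mathbb H^\sigma_{kk}|$, we get

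$$Z_\perp\kappa(0)=\frac{|\mathbb H^\sigma_{kk}|}{2|\mathbf n|}\int_{\mathbf n^\perp}e^{-\Phi}=\frac{|\mathbb H^\sigma_{kk}|}2\,\frac{(2\pi)^{(d-1)/2}}{\sqrt{|\mathbb H^\sigma_{kk}\det\mathbb H^\sigma|}}.\qquad∎$$

## 7. Proof of Proposition 6.2

Throughout this section we consider BPS in rescaled variables. Let $N_t$ count the bounces. Let $A_t=\int_0^t\ell_+$ and $B_t=\int_0^t\ell_-$ be the total ascent and descent. We may write $N_t=\mathsf N(A_t)$, where $\mathsf N$ is a unit Poisson process with interarrival times $E_1,E_2,\dots$.

### 7.1. Energy loss in the quadratic model

**Lemma 7.1.** Start the quadratic model with $g=0$ from $(y,v)$, where $\hat y>0$, $\hat v>0$ and $\langle v,\mathbb H^\sigma v\rangle\neq0$. Then $(B_t-N_t)/(1+N_t)^{3/5}\to\infty$ almost surely.

*Proof.* Write $\mathbb H=\mathbb H^\sigma$. In this proof, constants may depend on the path. Each bounce increases $\hat V$, so $\hat Y_t\ge\hat y+\hat vt\ge c|Y_t|$. The size of a velocity jump is therefore at most a constant times the jump of $\hat V$. Since $\hat V\le1$, both $V_t$ and $Y_t/t$ converge to a unit vector $v_\infty$.

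Suppose there are finitely many bounces. Then $A_\infty<\infty$. On the last flight, $\Phi(Y_t)$ is a nonconstant polynomial in $t$ that is bounded above. Hence $B_t\to\infty$, as required.

Suppose now that there are infinitely many bounces, at times $t_k\to\infty$ and positions $y_k$. Let $v_k$ be the velocity after the $k$-th bounce, and put

$$b_k=\langle v_{k-1},\mathbb Hy_k\rangle>0,\qquad Q_k=\langle v_k,\mathbb Hv_k\rangle.$$

We have $Q_k>0$, since another bounce follows. On $[t_k,t_{k+1}]$ the energy is minimal at time

$$r_k=t_k+b_k/Q_k=t_{k+1}-b_{k+1}/Q_k.$$

For $k\ge2$, the ascent before the $k$-th bounce is $E_k=b_k^2/(2Q_{k-1})$. The descent after it is $b_k^2/(2Q_k)$. The reflection rule and the convergence to $v_\infty$ give

$$Q_{k-1}-Q_k=\frac{2b_k}{|\mathbb Hy_k|^2}\langle\mathbb Hy_k,\mathbb H(v_{k-1}+v_k)\rangle=[4+o(1)]\frac{b_k}{t_k}.\tag{7.1}$$

It follows that

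$$r_{k-1}Q_{k-1}-r_kQ_k=t_k(Q_{k-1}-Q_k)-2b_k=[2+o(1)]\,b_k.$$

As $r_kQ_k>0$, we conclude that $\sum_kb_k<\infty$. The angular momentum $Y\wedge V$ is constant during flights and jumps by at most $Cb_k$. It is therefore bounded.

Let $d_k=-\Phi(Y_{r_k})$, and write $v_k=\beta Y_{r_k}+u$ with $u\perp Y_{r_k}$. The bound on the angular momentum gives $|\beta|+|u|\le C/r_k$. Since $\langle v_k,\mathbb HY_{r_k}\rangle=0$, we have $Q_k=\langle u,\mathbb Hu\rangle+2\beta^2d_k$. Thus

$$r_k^2Q_k\le C(1+|d_k|).$$

For large $k$, (7.1) now yields

$$d_k-d_{k-1}=E_k\frac{Q_{k-1}-Q_k}{Q_k}\ge\frac{3E_kb_k}{t_kQ_{k-1}}=\frac{3E_k\sqrt{2E_k}}{r_{k-1}\sqrt{Q_{k-1}}+\sqrt{2E_k}}\ge\frac{c\,\mathbf 1_{\{E_k\ge1\}}}{\sqrt{1+|d_{k-1}|}}.$$

So $d_k$ is eventually increasing, and the law of large numbers gives $d_k\ge ck^{2/3}$ for large $k$. When $N_t=k+1$, we have

$$B_t\ge B_{r_k}=E_1+\dots+E_k+\Phi(y)+d_k.$$

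Since $E_1+\dots+E_k=k+o(k^{3/5})$ almost surely, the lemma follows. ∎

### 7.2. No return to the saddle

Recall that $c\sqrt\epsilon\le g_\epsilon\to0$. Fix $0<\iota<1$ and let

$$\mathcal K=\{|y|\le1/\iota,\ \hat y\ge\iota,\ \hat v\ge\iota\}.$$

Constants may now depend on $\iota$. Let $\Sigma$ be the union of the part of $e^\perp$ in the chart and the set $\{\Phi_\epsilon\ge\delta/\epsilon\}$. Its $1$-neighborhood $\Sigma'$ in the rescaled torus satisfies $\mathsf m(\Sigma')\le C$.

**Lemma 7.2.** For each fixed $L\ge1$, we have $\mathbb P_{\mathsf m}((Y_0,V_0)\in\mathcal K,\ \tau_\Sigma\le L/g_\epsilon)\to0$.

*Proof.* **Step 1: A typical departure.** Let $t_0>0$ be small, and suppose there is no refreshment before $t_0/g_\epsilon$. This fails with probability at most $t_0$. As long as $\hat V\ge\iota$, we have $\hat Y_t\ge\iota(1+t)\ge\iota^2|Y_t|$. Up to time $t_0/g_\epsilon$ we also have $\sqrt\epsilon|Y_t|\le Ct_0+o(1)$. Hence

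$$\langle\nabla\Phi_\epsilon(Y_t),e\rangle\le-\lambda\hat Y_t+C\sqrt\epsilon|Y_t|^2<0,$$

and every bounce increases $\hat V$. Thus $\hat V\ge\iota$ on $[0,t_0/g_\epsilon]$. During this time the path stays in the chart and avoids $\Sigma$.

Let $K>0$, and let $S_M$ be the first time at which $\hat Y=M$. Define $\mathcal A$ as the event that $(Y_0,V_0)\in\mathcal K$, that $\hat V\ge\iota$ on $[0,t_0/g_\epsilon]$, and that

$$B_{S_M}-N_{S_M}>K(1+N_{S_M})^{3/5}.$$

By Lemmas 7.1 and 3.2, we can fix $M>1/\iota$, depending on $K$ and $t_0$, such that

$$\limsup_{\epsilon\to0}\mathbb P_{\mathsf m}((Y_0,V_0)\in\mathcal K,\ \mathcal A^c)\le Ct_0.$$

**Step 2: Time reversal.** Put $I=[t_0/g_\epsilon,\,L/g_\epsilon+1]$. A path stays in $\Sigma'$ for one unit of time after hitting $\Sigma$. By Lemma 3.1,

$$\mathbb P_{\mathsf m}(\mathcal A,\ \tau_\Sigma\le L/g_\epsilon)\le\int_I\mathbb P_{\mathsf m}(\mathcal A,\ Y_t\in\Sigma')\,dt=\int_{\Sigma'}\mathbb E_z|J|\,\mathsf m(dz).\tag{7.2}$$

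Here $J$ is the set of $t\in I$ for which the path reversed from time $t$ belongs to $\mathcal A$, and $|J|$ is its Lebesgue measure.

Call $u$ an *arrival* if $\hat Y_u=M$ and, during the preceding time $t_0/(2g_\epsilon)$, the path stayed in the chart with $\hat V\le-\iota$. Successive arrivals are stopping times at least $t_0/(2g_\epsilon)$ apart. At most $4L/t_0$ of them occur before $L/g_\epsilon+1$.

For small $\epsilon$, each $t\in J$ has an arrival $u\in[t-M/\iota,t]$ such that $\hat V\le-\iota$ on $(u,t)$ and $0\le\hat Y_t\le1/\iota$. For a given $u$, such times $t$ form a set of measure at most $\iota^{-2}$. Reversal turns descent into ascent, so they also satisfy

$$(A_t-A_u)-(N_t-N_u)>K(1+N_t-N_u)^{3/5}.$$

By the strong Markov property at $u$, the conditional probability that this holds for some $t$ is at most

$$\varpi(K)=\mathbb P\big(\exists a\ge0:\ a-\mathsf N(a)>K(1+\mathsf N(a))^{3/5}\big).$$

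The law of the iterated logarithm gives $\varpi(K)\to0$ as $K\to\infty$. The right side of (7.2) is at most $CLt_0^{-1}\varpi(K)$, with $C$ independent of $M$. Let $\epsilon\to0$, then $K\to\infty$, and finally $t_0\to0$. ∎

### 7.3. Descent after refreshment

*Proof of Proposition 6.2.* We may assume $\delta<\delta_0$. There is $c_1>0$ such that, whenever $|U(x)-U(\sigma)|\le\delta$, the velocities satisfying

$$\frac d{du}U(x+uv)\le-c_1u\qquad\text{for }0\le u\le c_1$$

have $\nu$-measure at least $c_1$. Near $\sigma$, take those with $\langle v,\mathbb H^\sigma v\rangle\le-\lambda/2$ and $\ell\le0$. Elsewhere, take those close to $-\nabla U/|\nabla U|$.

Since $g_\epsilon\ge c\sqrt\epsilon$, we can choose $c_2\in(0,1)$ small enough that such a flight of rescaled duration $c_2/g_\epsilon$ has no bounce and lowers $\Phi_\epsilon$ by at least $2c_3/g_\epsilon^2$. We take $c_3>0$ so small that $c_3\epsilon/g_\epsilon^2\le\delta$.

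Start from $\mathsf m$ restricted to $\mathcal K$. By stationarity, the event that some refreshment before $L/g_\epsilon$ occurs in $\{\Phi_\epsilon>c_3/g_\epsilon^2\}$ has measure at most

$$CL\,(L/g_\epsilon)^d\,e^{-c_3/g_\epsilon^2}\longrightarrow0.$$

Divide $[0,L/g_\epsilon]$ into windows of length $2/g_\epsilon$. In each window, with conditional probability at least $c$, there is exactly one refreshment, it lies in the first half, and it selects one of the above velocities if $|\Phi_\epsilon|\le c_3/g_\epsilon^2$ at that moment.

Combine this with Lemma 7.2. Outside an event of measure $Ce^{-cL}+o(1)$, the process reaches $\{\Phi_\epsilon\le-c_3/g_\epsilon^2\}$ before both $\tau_\Sigma$ and $L/g_\epsilon$.

Before $\tau_\Sigma$, the path stays in $\{\xi>0\}$ and in the component of $\sigma$ in $\{U<U(\sigma)+\delta\}$. So it has avoided $\mathcal M$, and the point it reaches lies in $\mathcal W'$. Since $\tilde\epsilon=\epsilon/g_\epsilon$, Proposition 5.1 gives $h\le Ce^{-\alpha c_3/g_\epsilon}+o(1)$ at that point. Hence

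$$\limsup_{\epsilon\to0}\int_{\mathcal K}h_\epsilon\,d\mathsf m\le Ce^{-cL}.$$

As $L$ and $\iota$ are arbitrary, the first assertion follows. The same argument with $-e$, $\mathcal W$ and $1-h$ proves the second. ∎

## 8. Proof of Theorem 2.4

We study the resolvent, in the spirit of [11]. Let $\bar h_i(z)$ be the probability that $\mathcal M_i$ is the first of the $n+1$ balls to be hit. Define

$$\mathcal Ia=\sum_ia_i\bar h_i,\qquad(\mathcal J\psi)_i=\mu(\psi\mid\mathcal M_i).$$

Then $\mathcal J\mathcal I$ is the identity, so $\mathcal I\mathcal J$ is a projection of rank $n+1$. Proposition 2.8 gives $\mu(\bar h_i)\le2\mu(\mathcal M_i)$ for $i\ge1$. The same holds for $i=0$, because $\mu$ concentrates on $\mathcal M_0$. Hence $\mathcal I\mathcal J$ is uniformly bounded on $L^1(\mu)$ as well as on $L^\infty(\mu)$.

Let $0<\beta\le e^{-\delta/\epsilon}$ and $\mathcal R_\beta=\beta(\beta-\mathcal L_\epsilon)^{-1}$. For $\|\psi\|\le1$, put $\varphi=\mathcal R_\beta\psi$ and $a=\mathcal J\varphi$. Proposition 2.7(b), with source $\beta(\psi-\varphi)$, gives $\varphi=a_i+o(1)$ on $\mathcal M_i$. Stopping at $\tau_{\mathcal S_{n+1}}$ then gives $\varphi=\mathcal Ia+o(1)$ everywhere.

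Since $\mu(\varphi)=\mu(\psi)$, we have $a_0=(\mathcal J\psi)_0+o(1)$. For $i\ge1$, start from a fixed point of $\mathcal M_i$, and let $\pi_{il}$ be the probability of entering $\mathcal S_i$ through $\mathcal M_l$. Dynkin's formula and (2.5) give

$$a_i-\sum_{l<i}\pi_{il}a_l+o(1)=\beta T_i\,[(\mathcal J\psi)_i-a_i+o(1)].$$

Dividing by $1+\beta T_i$ and solving successively, we obtain

$$\|\mathcal R_\beta-\mathcal I\mathsf A_\beta\mathcal J\|_{L^\infty\to L^\infty}\to0.\tag{8.1}$$

Here $\mathsf A_\beta$ is a lower triangular stochastic matrix. Its diagonal entries are $1$ and $\beta T_i/(1+\beta T_i)$ for $1\le i\le n$.

First take $\beta=e^{-\delta/\epsilon}$. Then $\mathsf A_\beta$ tends to the identity. By (8.1) and the Riesz–Thorin theorem, $\|\mathcal R_\beta-\mathcal I\mathcal J\|_{L^2\to L^2}\to0$. By the stability of Riesz projections, the spectrum of $\mathcal R_\beta$ of modulus at least $1/2$ has total algebraic multiplicity $n+1$. The map $w\mapsto\beta/(\beta+w)$ shows that the spectrum of $-\mathcal L_\epsilon$ in the stated disc has total multiplicity at most $n+1$.

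Next take $\beta=1/T_j$. One diagonal entry of $\mathsf A_\beta$ equals $1/2$, and the others tend to $0$ or $1$. Therefore

$$(w-\mathcal I\mathsf A_\beta\mathcal J)^{-1}=w^{-1}(1-\mathcal I\mathcal J)+\mathcal I(w-\mathsf A_\beta)^{-1}\mathcal J$$

is uniformly bounded on each small fixed circle around $1/2$. By (8.1), $\mathcal R_\beta$ has an eigenvalue $1/2+o(1)$ with an eigenfunction in $L^\infty(\mu)\subset L^2(\mu)$. Hence $-\mathcal L_\epsilon$ has an eigenvalue $[1+o(1)]/T_j$.

Together with $0$, these are $n+1$ distinct eigenvalues in the disc. They therefore exhaust its spectrum and are algebraically simple. They are real because their moduli are distinct and the spectrum is invariant under conjugation. ∎
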